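\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\cx}{\operatorname{cx}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Erdmann--Holm theorem]
{An elementary proof of the Erdmann--Holm theorem on maximal
orthogonal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erdmann and Holm proved that over a selfinjective algebra with a
maximal $n$-orthogonal module, every module has complexity at most 1.
We give a short proof which needs no Auslander--Reiten theory, no
stable category and no universal extensions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
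\section{Introduction}

Maximal $n$-orthogonal modules, now also called $(n+1)$-cluster
tilting modules, are at the centre of O.~Iyama's higher
Auslander--Reiten theory \cite{Iyama}. Selfinjective algebras
possessing such a module include the preprojective algebras of Dynkin
type \cite{GLS} and many orbit algebras of repetitive categories
\cite{DI}. K.~Erdmann and T.~Holm \cite{EH} found a severe restriction
which all selfinjective examples must satisfy. The purpose of this
note is to derive it by elementary means.

For a module $X$ over an algebra $A$, let $\add(X)$ consist of the
modules isomorphic to a direct summand of some $X^r$. One says that
$X$ is {\it maximal $n$-orthogonal} if
\begin{align*}
\add(X)&=\{M\mid \Ext^j_A(X,M)=0 \text{ for } 1\le j\le n\}\\
       &=\{M\mid \Ext^j_A(M,X)=0 \text{ for } 1\le j\le n\}.
\end{align*}

\begin{theorem}[Erdmann--Holm] \label{thm-main}
If a selfinjective algebra $A$ has a maximal $n$-orthogonal module $X$
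for some $n\ge 1$, then every $A$-module has complexity at most 1.
\end{theorem}

In other words, the terms of each minimal projective resolution have
bounded dimension.

The proof in \cite{EH} first bounds the resolution of $X$, by a
calculation in the stable category based on the Auslander--Reiten
formula and the isomorphism $\tau\cong\Omega^2\nu$. It then treats an
arbitrary module by building a tower of universal extensions and
descending it again. Both steps can instead be drawn from Iyama's
general theorems (\cite{Iyama}, 2.3 and 2.2.3), again together with
$\tau\cong\Omega^2\nu$; this is the shortest earlier route we know.
P.\,A.~Bergh \cite{Bergh} has recovered the theorem from a result on
triangulated categories.

We keep the two-step plan of Erdmann and Holm. The main simplification
is in the first step. Apply the Nakayama functor to the minimal
projective resolution of $X$, and cut the result after $n+2$ terms. The
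module $Y$ at the cut then has an injective resolution on its right and
a projective resolution on its left. The right half shows that
$Y\in\add(X)$, and the left half then shows that the resolution of $X$
is bounded. For the second step we run Iyama's induction from the proof
of \cite{Iyama}, 2.2.2, directly on the property of having a bounded
resolution, so that one short exact sequence suffices. The individual
tools are all known, and what we contribute is the shortcut. A closer
comparison is made in Section \ref{sec-remarks}.

\medskip

Throughout, algebras are finite-dimensional over an arbitrary field
$K$. We work in the category $\md A$ of finite-dimensional right
$A$-modules, and we write $D=\Hom_K(-,K)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and preliminaries}

Let $A$ be selfinjective, so that a module is projective if and only if
it is injective. For $i\ge 0$ we denote by $p_i(M)$ the composition
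length of the $i$-th term of the minimal projective resolution of $M$.

\subsection{Basic modules} \label{sec-basic}
A module is {\it basic} if it is a direct sum of pairwise
non-isomorphic indecomposables. By the Krull--Schmidt theorem, a basic
module in $\add(X)$ is isomorphic to a direct summand of $X$. Deleting
repeated summands does not affect maximal $n$-orthogonality.

\subsection{The Nakayama functor} \label{sec-nu}
As $A$ is selfinjective, $\Hom_A(-,A)$ is a duality between right and
left modules (\cite{ARS}, Section IV.3). Hence $\nu=D\Hom_A(-,A)$ is an
equivalence $\md A\to\md A$. Like any such equivalence, it is exact and
preserves lengths, basic modules and minimal projective resolutions.

\subsection{Syzygies} \label{sec-omega}
Let $\Omega M$ be the kernel of a projective cover $P\to M$. We need
the following classical fact, due to A.~Heller \cite{Heller}:
{\it if $M$ is basic, then so is $\Omega M$.}

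Here is the reason. Since $\Omega$ respects direct sums and kills
projectives, it suffices to see that for $M$ indecomposable and not
projective, $\Omega M$ is indecomposable and determines $M$. Now $P$ is
an injective hull of $\Omega M$, because a complement to the hull in
$P$ would be a projective summand of $M$. So $\Omega M$ determines
$M\cong P/\Omega M$. Also $0\ne\Omega M\subseteq\rad P$ has no non-zero
injective summand, so a proper decomposition of $\Omega M$ would give
one of $M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The resolution of a maximal $n$-orthogonal module}
\label{sec-X}

The first step is the following version of \cite{EH}, Theorem 3.1.

\begin{theorem} \label{thm-X}
Let $X$ be a basic maximal $n$-orthogonal module over a selfinjective
algebra $A$. Then $p_{i+n+2}(X)\le p_i(X)$ for all $i\ge 0$. In
particular, the sequence $p_i(X)$ is bounded.
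\end{theorem}

The only duality required is the usual one for projective modules.

\begin{lemma} \label{lem-dual}
For $P$ projective there is an isomorphism
$\Hom_A(X,\nu P)\cong D\Hom_A(P,X)$, natural in $P$.
\end{lemma}

\begin{proof}
By adjunction the left side is $D(X\otimes_A\Hom_A(P,A))$. The natural
map $X\otimes_A\Hom_A(P,A)\to\Hom_A(P,X)$ is bijective for $P=A$, and
hence for every $P\in\add(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-X}]
Let $P_\bullet$ be the minimal projective resolution of $X$. Cutting
$\nu P_\bullet$ at $Y=\nu\Omega^{n+2}X$ gives two exact sequences
$$\cdots\to\nu P_{n+3}\to\nu P_{n+2}\to Y\to 0,
\qquad
0\to Y\to\nu P_{n+1}\to\cdots\to\nu P_0.$$
The second is the beginning of an injective resolution of $Y$, with
$\nu P_{n+1-j}$ in degree $j$. By Lemma \ref{lem-dual} the complex
$\Hom_A(X,\nu P_\bullet)$ is dual to $\Hom_A(P_\bullet,X)$, so
$$\Ext^j_A(X,Y)\cong D\Ext^{n+1-j}_A(X,X)=0
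\qquad\text{for }1\le j\le n.$$
Thus $Y\in\add(X)$. By Sections \ref{sec-nu} and \ref{sec-omega} the
module $Y$ is basic, so it is isomorphic to a direct summand of $X$.
The first sequence is the minimal projective resolution of $Y$, and
$\nu$ preserves lengths. Therefore
$p_{i+n+2}(X)=p_i(Y)\le p_i(X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity of arbitrary modules} \label{sec-all}

The {\it complexity} $\cx(M)$ of a module $M$ with minimal projective
resolution $P_\bullet$ is the infimum of the integers $b\ge 0$ with
$\dim P_i=O(i^{b-1})$. Dimension and length differ by a factor of at
most $\dim A$, so $\cx(M)\le 1$ exactly when the sequence $p_i(M)$ is
bounded. We use one standard estimate.

\begin{lemma} \label{lem-cone}
If $0\to N\to L\to M\to 0$ is exact, then
$p_i(M)\le p_i(L)+p_{i-1}(N)$ for all $i\ge 1$.
\end{lemma}

\begin{proof}
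Lift $N\to L$ to the minimal projective resolutions. The mapping cone
is a projective resolution of $M$, and so has the minimal one as a
direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may take $X$ basic. We prove the following for $t=n,n-1,\ldots,0$;
the case $t=0$ is the theorem.
\begin{equation}
\text{If $\Ext^j_A(X,M)=0$ for $1\le j\le t$, then $\cx(M)\le 1$.}
\tag{$*_t$}
\end{equation}
For $t=n$ the hypothesis says that $M\in\add(X)$, and Theorem
\ref{thm-X} applies.

Suppose that $(*_t)$ holds, where $1\le t\le n$, and let $M$ satisfy
the hypothesis of $(*_{t-1})$. Let $f\colon X^r\to M$ be a map whose
components span $\Hom_A(X,M)$. Every map from a module in $\add(X)$ to
$M$ factors through $f$. The module $A$ is injective and so lies in
$\add(X)$. Hence $f$ is onto, and we have an exact sequence
$$0\to N\to X^r\stackrel{f}{\longrightarrow}M\to 0.$$
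For $1\le j\le t$ the connecting map
$\Ext^{j-1}_A(X,M)\to\Ext^j_A(X,N)$ is onto, since
$\Ext^j_A(X,X^r)=0$. It is also zero: for $j=1$ because $\Hom_A(X,f)$
is onto, and for $j>1$ because its domain vanishes. So
$\Ext^j_A(X,N)=0$ for $1\le j\le t$, and $(*_t)$ gives $\cx(N)\le 1$.
Since also $\cx(X^r)\le 1$, Lemma \ref{lem-cone} yields $\cx(M)\le 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks} \label{sec-remarks}

\subsection{}
The isomorphism of Ext groups in Section \ref{sec-X} is a special case
of Iyama's higher Auslander--Reiten duality (\cite{Iyama}, 1.5). His
proof also dualizes a projective resolution (\cite{Iyama}, 1.1.3), and
the same device underlies H.~Krause's proof of the defect formula
\cite{Krause} and its higher version by G.~Jasso and S.~Kvamme
\cite{JK}.

To reach Theorem \ref{thm-X} through the general theory, one constructs
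the transpose and the higher translate $\tau\Omega^n$, proves the
duality, and shows that this translate is an equivalence between
suitable stable categories (\cite{Iyama}, 1.4.1). One then needs
$\tau\cong\Omega^2\nu$ to get back to the resolution of $X$. Cutting
$\nu P_\bullet$ avoids this round trip. An appeal to Serre duality in
the stable category would not avoid it, since that duality is the
Auslander--Reiten formula and the Serre functor must still be
identified.

\subsection{}
The periodicity statement in \cite{EH}, Theorem 3.1, was not needed,
but it follows at once. By Sections \ref{sec-nu} and \ref{sec-omega},
$\nu\Omega^{n+2}$ acts injectively on the isomorphism classes of
non-projective indecomposables. Since $Y\in\add(X)$, it maps the
finitely many classes occurring in $X$ into themselves, and so permutes
them.

\subsection{}
The induction in Section \ref{sec-all} has a triangulated counterpart
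in \cite{BO}, Lemma 2.2. Its inductive step works over any algebra,
since $A\in\add(X)$ also follows from the second equality in the
definition. Selfinjectivity is thus essential only for Theorem
\ref{thm-X}. It cannot be dropped there: R.~Marczinzik and L.~Vaso
\cite{MV} give an algebra with a maximal $1$-orthogonal module and a
simple module of infinite complexity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ARS} M.~Auslander, I.~Reiten, S.\,O.~Smal{\o},
{\it Representation theory of Artin algebras}, Cambridge Studies in
Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem{Bergh} P.\,A.~Bergh, {\it On the existence of cluster tilting
objects in triangulated categories}, J. Algebra 417 (2014), 1--14.

\bibitem{BO} P.\,A.~Bergh, S.~Oppermann, {\it Cluster tilting and
complexity}, arXiv:1001.0758.

\bibitem{DI} E.~Darp\"o, O.~Iyama, {\it $d$-representation-finite
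self-injective algebras}, arXiv:1702.01866.

\bibitem{EH} K.~Erdmann, T.~Holm, {\it Maximal $n$-orthogonal modules
for selfinjective algebras}, Proc. Amer. Math. Soc. 136 (2008),
3069--3078. Numbering as in arXiv:math/0603672.

\bibitem{GLS} C.~Gei{\ss}, B.~Leclerc, J.~Schr\"oer, {\it Rigid modules
over preprojective algebras}, Invent. Math. 165 (2006), 589--632.

\bibitem{Heller} A.~Heller, {\it Indecomposable representations and the
loop-space operation}, Proc. Amer. Math. Soc. 12 (1961), 640--643.

\bibitem{Iyama} O.~Iyama, {\it Higher-dimensional Auslander--Reiten
theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007),
22--50. Numbering as in arXiv:math/0407052.

\bibitem{JK} G.~Jasso, S.~Kvamme, {\it An introduction to higher
Auslander--Reiten theory}, arXiv:1610.05458.

\bibitem{Krause} H.~Krause, {\it A short proof for Auslander's defect
formula}, Linear Algebra Appl. 365 (2003), 267--270.

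\bibitem{MV} R.~Marczinzik, L.~Vaso, {\it Existence of a 2-cluster
tilting module does not imply finite complexity}, arXiv:2101.05671.

\end{thebibliography}

\end{document}
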